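\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Arr}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}

\title{Halving by Fewer Cuts, with Fewer Tools}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Given several point sets in the plane, one would like to draw few
  lines so that no cell holds more than a prescribed fraction of any of
  the sets. Har-Peled and Zheng showed how to find
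  $O(\opt^{3/2}\log^{3/2}\opt)$ such lines efficiently, where $\opt$ is
  the least number possible. Their proof rests on the $\eps$-net
  theorem, the many-faces theorem for arrangements, and the ellipsoid
  method. We give a short proof that uses none of the three, and needs
  only Euler's formula and Carath\'eodory's theorem. It has the same
  bound on the running time, and it yields $O(\opt^{3/2})$ lines. Along
  the way we construct weak $\eps$-cuttings of size $O(\eps^{-3/2})$.
\end{abstract}

\section{Introduction}

Divide and conquer begins with a partition, and few partitions of the
plane are as easy to store and to search as an arrangement of lines. A
single point set can be split evenly by parallel lines, and two sets
can be bisected together by a ham-sandwich cut. With many sets, the
number of lines needed depends on how the sets are placed, and
minimizing it becomes an algorithmic question.

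\subsection{The problem: Splitting many point sets by lines}

\begin{problem}\label{prob:red}
  The input to the \emph{reduction problem} consists of nonempty finite
  sets $P_1,\ldots,P_k\subset\RR^2$, which may overlap, and numbers
  $\xi_1,\ldots,\xi_k\in(0,1]$. Put $m=\sum_i|P_i|$ and
  $\xi=\min_i\xi_i$. A set of lines is a \emph{solution} if each cell
  of its arrangement contains at most $\xi_i|P_i|$ points of $P_i$, for
  every $i$. The task is to find a solution whose size is close to the
  minimum, which is denoted by $\opt$. \emph{Halving} is the case
  $\xi_1=\cdots=\xi_k=1/2$.
\end{problem}

\paragraph{Known algorithms.}
Har-Peled and Jones \cite{HJ18} gave a greedy $O(\log m)$
approximation, and for halving the ratio was lowered to $O(\log k)$ by
Chekuri et al.\ \cite{CIQVZ22}. Har-Peled and Zheng \cite{HZ23}
obtained a guarantee that depends on $\opt$ alone. Their main theorem
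(Theorem~4.4 there) computes a solution of size
$O(\opt^{3/2}\log^{3/2}\opt)$ in expected time
$O(m\log(k/\xi)+(k/\xi)^{O(1)})$, with probability at least
$1-(\xi/k)^{O(1)}$. We know of no other proof of this result.

\subsection{Background}

\paragraph{Weak cuttings.}
A \emph{weak $\eps$-cutting} of a weighted set of lines $L$ is a set of
lines $W$, not necessarily from $L$, such that the lines of $L$ meeting
any one face of the arrangement of $W$ carry at most an
$\eps$-fraction of the weight. The notion comes from \cite{HZ23}, where
size $O(\eps^{-3/2}\log^{3/2}\eps^{-1})$ is achieved. It is an analogue
of weak $\eps$-nets for convex sets. For those, Rubin \cite{Rub18}
reached the exponent $3/2+\gamma$ in the plane, for any $\gamma>0$, and
a recent preprint of He \cite{He26} removes the $\gamma$. Neither
result is used here.

\paragraph{The earlier proof.}
Har-Peled and Zheng build a weak cutting from a random sample of $L$,
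whose large faces they split by vertical lines. They analyze the sample
by applying the $\eps$-net theorem to trapezoids. To count the vertical
lines, they rank the faces by complexity and apply the many-faces
theorem \cite{CEGSW90} twice. The weak cutting then rounds an
exponentially large linear program from inside the ellipsoid
method. Finally, a second use of the $\eps$-net theorem, for regions
dual to convex polygons (\emph{corridors}), shrinks the set of
candidate lines.

\subsection{Our results}

We prove the theorem of Har-Peled and Zheng from first principles, and
without the logarithmic factor in the size; see
Theorem~\ref{thm:main}. No general position is assumed. We keep three
of their ideas: refining a sample by vertical lines, trading an optimal
line for three candidates by Carath\'eodory's theorem, and locating the
input points only once. The machinery around these ideas is replaced as
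follows.

\paragraph{A minimal set of vertical lines.}
We draw a vertical line through every vertex of the sample, and erase
these lines for as long as all faces stay small. Every line that
survives has a large polygon as a witness, and alternate witnesses lie
in disjoint vertical slabs. Two such polygons cannot have two lines in
common on their upper boundaries, so the crossing lemma applies to them
directly (Lemma~\ref{lem:walls}). Counting by crossings is Sz\'ekely's
method \cite{Sze97}, which Dey and Pach \cite{DP98} applied to many
faces. The disjoint slabs spare us the general many-faces bound.

\paragraph{One comparison of probabilities.}
We do not decompose faces into trapezoids. We compare the probability
that a whole polygon appears in the sample with the probability that it
appears in a sample of half the density (Lemma~\ref{lem:sample}). This
is the exponential decay argument of \cite{CS89,CF90} (see \cite{Har14}
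for a weighted form), applied to regions with any number of edges. The
logarithm is then paid once per face rather than once per edge, which
gives weak cuttings of size $O(\eps^{-3/2})$
(Theorem~\ref{thm:cutting}). Bounds of the same additive shape are known
for stable sample compression \cite{BHMZ20}.

\paragraph{Doubling weights.}
There is no linear program. We run the reweighting loop of Clarkson
\cite{Cla93} and of Br\"onnimann and Goodrich \cite{BG95}, with a weak
cutting in the role of the net. This step is standard. Its kinship with
the ellipsoid approach is pointed out in \cite{HZ23}, it was used for
separating points by lines in \cite{HJ20}, and its use with weak nets
is described in \cite{BBZ26}. For the candidate lines, a union bound
takes the place of corridors and their nets (Lemma~\ref{lem:cand}).

\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes terminology and states the two classical
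facts we need. Weak cuttings are constructed in
Section~\ref{sec:cutting}, and the algorithm is given in
Section~\ref{sec:alg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The arrangement $\Arr(S)$ of a finite set of lines $S$ partitions the
plane into relatively open convex \emph{cells}: vertices, edges, and
two-dimensional \emph{faces}. A line \emph{cuts} a convex set if it
meets the set without containing it. For an open set, to cut is the
same as to meet. Polygons are open, convex, and possibly unbounded, and
$\deg\sigma$ is the number of non-vertical edges of a polygon
$\sigma$. A \emph{slab} is a set $\{(x,y): a<x<b\}$ with
$-\infty\le a<b\le\infty$. Its bounding lines, of which there are at
most two, are its \emph{walls}. Running times refer to the real RAM,
and logarithms in them are taken to be at least $1$.

\subsection{Solutions cut every bad set}

A set $\sigma\subseteq\RR^2$ is \emph{bad} if
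$|\sigma\cap P_i|>\xi_i|P_i|$ for some $i$. Problem~\ref{prob:red} has
two natural readings: a solution has no bad cell of any dimension, or
it merely has no bad face, so that points on the lines are
discarded. We treat the first, assuming that a solution exists. For the
second, read ``face'' for ``cell'' in the following observation and in
Sections~\ref{sec:cand} and~\ref{sec:double}.

\begin{observation}\label{obs:cut}
  If $H$ is a solution and $\sigma$ is a bad cell of some arrangement,
  then a line of $H$ cuts $\sigma$.
\end{observation}

Indeed, otherwise $\sigma$ lies in a single cell of $\Arr(H)$, and that
cell is bad.

\subsection{Two classical facts}

\begin{lemma}[Crossing lemma \cite{ACNS82,Lei83}]\label{lem:crossing}
  Every plane drawing of a simple graph with $s$ vertices and
  $E\ge 4s$ edges has at least $E^3/(64s^2)$ crossings. (A point
  interior to several edges counts once for each pair of them.)
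\end{lemma}

\begin{proof}
  We recall the usual argument \cite{AZ18}. Take a drawing with the
  least number $X$ of crossings. In it, two edges that cross have four
  distinct endpoints. Keep each vertex independently with probability
  $p=4s/E$. By Euler's formula, the number of crossings in the induced
  drawing is at least its number of edges minus three times its number
  of vertices. Taking expectations gives $p^4X\ge p^2E-3ps$, which is
  the claim.
\end{proof}

\begin{lemma}[Carath\'eodory's theorem for cones, see
  {\cite[Chapters 7 and 8]{Sch86}}]\label{lem:cone}
  Let $K\subset\RR^3$ be defined by finitely many homogeneous linear
  inequalities, and suppose that $K$ contains no line. Then each
  nonzero vector of $K$ is a sum of at most three nonzero vectors of
  $K$, each of which satisfies two linearly independent defining
  inequalities with equality.
\end{lemma}

\section{Weak cuttings in the plane}\label{sec:cutting}

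Let $L$ be a set of $n$ lines with positive weights $w_\ell$. Choose
coordinates so that no line of $L$ is vertical. For a convex set
$\sigma$, let $w(\sigma)$ be the total weight of the lines of $L$ that
cut $\sigma$. We first show that a few vertical lines make all faces of
an arrangement small, and then that the small faces of a random sample
are light.

\subsection{Making all faces small}

\begin{lemma}\label{lem:walls}
  Let $s\ge1$ be an integer, and let $R$ be a set of at most $s$
  non-vertical lines. In polynomial time one can find a set $V$ of
  fewer than $2s$ vertical lines, each through a vertex of $\Arr(R)$,
  such that $\deg\sigma\le10s^{1/3}$ for every face $\sigma$ of
  $\Arr(R\cup V)$.
\end{lemma}

\begin{proof}
  Start with the vertical lines through all vertices of $\Arr(R)$, so
  that every face has at most two non-vertical edges. While some
  vertical line can be erased without violating the bound
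  $10s^{1/3}$, erase it. Suppose that at least $2s$ lines survive, at
  abscissae $a_1<a_2<\cdots$, and put $a_0=-\infty$. For
  $i=1,\ldots,s$, erasing the line at $a_{2i-1}$ would create a face
  $\sigma_i$ with $\deg\sigma_i>10s^{1/3}$ in the slab
  $a_{2i-2}<x<a_{2i}$. These slabs are disjoint, and no line of $R$
  meets any $\sigma_i$. Reflecting if necessary, we may assume that the
  $\sigma_i$ have more than $5s^{4/3}$ upper edges in total.

  Define a graph on $\sigma_1,\ldots,\sigma_s$. For each $\ell\in R$,
  list from left to right the polygons that have an upper edge on
  $\ell$, and join consecutive ones. The number of graph edges is
  \[
    E>5s^{4/3}-s\ge4s^{4/3}.
  \]
  Two lines that carry upper edges of $\sigma_i$ cross inside the slab
  of $\sigma_i$. They cannot do so in two disjoint slabs, so the graph
  is simple.

  To draw the graph, pick a point $z_i$ in each $\sigma_i$, and mark
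  two interior points on each upper edge. If $\ell$ joins $\sigma_i$ to
  $\sigma_j$, with $i<j$, go straight from $z_i$ to the right mark of
  $\sigma_i$ on $\ell$, follow $\ell$ to the left mark of $\sigma_j$,
  and go straight to $z_j$. The first and last segments run inside the
  polygons, where nothing crosses them, and the parts that follow the
  same line are disjoint. Hence each crossing comes from its own pair
  of lines of $R$, and there are at most $\binom s2$ crossings. But
  Lemma~\ref{lem:crossing} gives at least $E^3/(64s^2)>s^2$, a
  contradiction.
\end{proof}

\subsection{Small faces of a sample are light}

\begin{defn}
  A \emph{piece} of a set $S\subseteq L$ is a pair $(\sigma,Q)$, where
  $Q\subseteq S$ has at most four lines, and $\sigma$ is the nonempty
  intersection of a face of $\Arr(S)$ with a slab whose walls pass
  through vertices of $\Arr(Q)$.
\end{defn}

The set $Q$ only records where the walls come from. There are
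$O((|S|+1)^4)$ choices of $Q$, then $O(1)$ slabs and $O((|S|+1)^2)$
faces. So $S$ has $O((|S|+1)^6)$ pieces.

\begin{lemma}\label{lem:sample}
  Suppose that the total weight of $L$ is $\nu\ge2$. Let $R$ contain
  each $\ell\in L$ independently with probability
  $p_\ell=\min(1,2w_\ell)$. Then, with probability at least $3/4$,
  every piece $(\sigma,Q)$ of $R$ satisfies
  \begin{equation}\label{eq:light}
    w(\sigma)\le\deg\sigma+c\ln\nu,
  \end{equation}
  where $c$ is an absolute constant.
\end{lemma}

\begin{proof}
  Fix a pair $\pi=(\sigma,Q)$ that is a piece of some subset of
  $L$. Let $D$ consist of $Q$ and the lines carrying the non-vertical
  edges of $\sigma$. Let $C$ be the set of lines of $L$ that meet
  $\sigma$; it is disjoint from $D$. Then $\pi$ is a piece of
  $S\subseteq L$ if and only if $D\subseteq S$ and
  $C\cap S=\emptyset$. Necessity is clear. Conversely, the second
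  condition puts $\sigma$ inside a face of $\Arr(S)$, and by the first,
  this face does not extend beyond $\sigma$ within the slab.

  Let $R'$ be sampled like $R$, but with probabilities $p_\ell/2$. We
  have $1-p_\ell\le e^{-w_\ell}(1-p_\ell/2)$. This is trivial if
  $p_\ell=1$, and otherwise it follows from
  $1-2w_\ell\le(1-w_\ell)^2$. Therefore
  \[
    \Pr[\pi\text{ is a piece of }R]
    =\prod_{\ell\in D}p_\ell\prod_{\ell\in C}(1-p_\ell)
    \le 2^{|D|}e^{-w(\sigma)}\Pr[\pi\text{ is a piece of }R'].
  \]
  Since $|D|\le\deg\sigma+4$, the factor $2^{|D|}e^{-w(\sigma)}$ is at
  most $16\nu^{-c}$ whenever $\pi$ violates \eqref{eq:light}. Summing
  over all such $\pi$, the expected number of violating pieces of $R$
  is at most $16\nu^{-c}$ times the expected number of pieces of
  $R'$. The latter is $O(\Ex[(|R'|+1)^6])=O(\nu^6)$, because
  $\Ex\binom{|R'|}{j}\le(\sum_\ell p_\ell/2)^j\le\nu^j$ for all
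  $j$. For a large enough $c$ the product is at most $1/4$.
\end{proof}

\subsection{The construction}

\begin{theorem}\label{thm:cutting}
  For any $\eps\in(0,1)$ one can compute, in expected time polynomial
  in $n$ and $1/\eps$, a set $W$ of $O(\eps^{-3/2})$ lines such that
  $w(\sigma)\le\eps\sum_\ell w_\ell$ for every cell $\sigma$ of
  $\Arr(W)$. Each line of $W$ belongs to $L$, or is a vertical line
  through a vertex of $\Arr(L)$.
\end{theorem}

\begin{proof}
  Put $c'=16+3c$, and scale the weights to have total
  $\nu=\lceil(c'/\eps)^{3/2}\rceil$. Draw $R$ as in
  Lemma~\ref{lem:sample}. Since $\Ex|R|\le2\nu$, with probability at
  least $1/4$ we have both $|R|\le4\nu$ and the conclusion of that
  lemma. In this case let $W=R\cup V$, where $V$ is given by
  Lemma~\ref{lem:walls} with $s=4\nu$. Then $|W|\le12\nu$. Every face
  $\sigma$ of $\Arr(W)$ is a piece of $R$, once it is paired with two
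  lines of $R$ crossing on each wall of its slab. Hence
  \[
    w(\sigma)\le10(4\nu)^{1/3}+c\ln\nu\le c'\nu^{1/3}\le\eps\nu.
  \]
  The other cells inherit this bound: no line cuts a vertex, and a line
  that cuts an edge also cuts both adjacent faces. The size of $R$ and
  the weights of the faces can be checked in polynomial time, so we
  repeat until both are as claimed. The expected number of attempts is
  at most four.
\end{proof}

\begin{remark}
  The dual form in \cite{HZ23} follows too. A corridor is the set of
  points whose dual lines meet a given convex set. Apply the theorem to
  the lines dual to a point set $P$, letting a generic direction play
  the role of the vertical, so that all lines of $W$ have dual
  points. A convex set missing $W$ lies in one face of $\Arr(W)$. So a
  corridor missing these $O(\eps^{-3/2})$ points contains at most
  $\eps|P|$ points of $P$.
\end{remark}

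\section{Approximating the reduction problem}\label{sec:alg}

If $\xi=1$ then the empty set is a solution. So assume $\xi<1$. Then
$\opt\ge1$, and $u=\lceil k/\xi\rceil\ge2$. Fix any constant
$\beta\ge1$.

\subsection{Few candidate lines suffice}\label{sec:cand}

\begin{lemma}\label{lem:cand}
  In $O(m+u^{O(1)})$ time one can compute a set $L$ of $n$ lines, with
  $3\le n=O(u^2\log^2u)$, that with probability at least $1-u^{-\beta}$
  contains a solution of size at most $3\,\opt$.
\end{lemma}

\begin{proof}
  Make $h=\lceil b\,\xi^{-1}\ln u\rceil$ independent uniform draws from
  each $P_i$, where $b$ is a large constant depending on $\beta$. Let
  $N$ be the list of these $kh\le bu^2$ points and three fixed
  non-collinear points. Let $L$ consist of the lines through two
  distinct points of $N$.

  A \emph{wedge} is the intersection of two open halfplanes bounded by
  lines of $L$. It is specified by an ordered quadruple of positions in
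  the list $N$. Fix such a quadruple and an index $i$, and condition on
  the points at these positions. If they define a wedge with more than
  $\xi_i|P_i|$ points of $P_i$, then the remaining draws from $P_i$ all
  miss it with probability at most $(1-\xi)^{h-4}\le e^4u^{-b}$. So,
  except with probability $k(bu^2+3)^4e^4u^{-b}\le u^{-\beta}$, every
  bad wedge contains a point of $N$. Assume that this holds.

  Let $\{f=0\}$ be a line of an optimal solution, where $f$ is an
  affine function. In the three-dimensional space of affine functions,
  let $K_f$ be the cone of those $g$ that satisfy, for all $q\in N$,
  \[
    g(q)\ge0\ \text{ if } f(q)\ge0,
    \qquad
    g(q)\le0\ \text{ if } f(q)<0.
  \]
  This cone contains $f$. It contains no line, as only the zero
  function vanishes on all of $N$. By Lemma~\ref{lem:cone}, $f$ is a
  sum of at most three nonzero functions of $K_f$, each vanishing at
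  two distinct points of $N$. Let $H\subseteq L$ consist of the zero
  lines of these summands, over all the optimal lines. Then
  $|H|\le3\,\opt$.

  Consider a cell $\sigma$ of $\Arr(H)$. Each summand has a constant
  sign ($+$, $0$ or $-$) on $\sigma$. Suppose that two summands $g,g'$
  of the same $f$ satisfy $g>0>g'$ on $\sigma$. Then $\sigma$ lies in
  the wedge $\{g>0>g'\}$, which misses $N$ by the definition of $K_f$,
  and so $\sigma$ is not bad. Otherwise every $f$ has a constant sign
  on $\sigma$. Then $\sigma$ lies in a cell of the optimal arrangement,
  and again it is not bad.
\end{proof}

\subsection{Doubling weights}\label{sec:double}

Compute $L$ by Lemma~\ref{lem:cand}, and choose coordinates in which
none of its lines is vertical. The algorithm has phases
$t=1,2,\ldots,n$. Phase $t$ sets the weight of every line of $L$ to
$1$, and then performs the following round $\lceil6t\ln n\rceil$ times.
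\begin{enumerate}
\item[(i)] Compute $W$ by Theorem~\ref{thm:cutting}, for the current
  weights and $\eps=1/(2t)$.
\item[(ii)] If $\Arr(W)$ has no bad cell, output $W$ and stop.
\item[(iii)] Otherwise pick a bad cell, and double the weight of every
  line of $L$ that cuts it.
\end{enumerate}
If all phases end without an output, the algorithm reports failure.

\begin{lemma}\label{lem:double}
  If $L$ contains a solution $H$, then the algorithm outputs a solution
  in phase $|H|$ or earlier.
\end{lemma}

\begin{proof}
  Suppose that phase $t=|H|$ completes $j$ rounds without an output. By
  Observation~\ref{obs:cut}, each round doubles the weight of a line of
  $H$, so some line has weight at least $2^{j/t}$. On the other hand,
  each round multiplies the total weight by at most $1+1/(2t)$. Hence
  $2^{j/t}\le ne^{j/(2t)}$, and
  $j\le t\ln n/(\ln2-1/2)<6t\ln n$.
\end{proof}

\subsection{The result}

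\begin{theorem}\label{thm:main}
  Fix $\beta\ge1$. Given an instance of Problem~\ref{prob:red}, the
  algorithm above runs in expected time
  $O\bigl(m\log(k/\xi)+(k/\xi)^{O(1)}\bigr)$. With probability at least
  $1-(\xi/k)^\beta$, it outputs a solution with $O(\opt^{3/2})$ lines.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:cand} and~\ref{lem:double}, with the stated
  probability a solution is output in a phase $t\le3\,\opt$. Its size
  is $O(t^{3/2})$ by Theorem~\ref{thm:cutting}.

  Whatever $L$ is, there are $u^{O(1)}$ rounds. Each takes $u^{O(1)}$
  expected time, apart from counting the input points in the cells of
  $\Arr(W)$. To do the counting, let $L^+$ consist of $L$ and the
  vertical lines through the vertices of $\Arr(L)$. Before the first
  phase, sort these vertical lines, and sort $L$ by height on each of
  them and in each slab they delimit. Two binary searches now locate a
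  point in $\Arr(L^+)$. So in $O(m\log u+u^{O(1)})$ time we can
  tabulate how many points of each $P_i$ lie in each cell of
  $\Arr(L^+)$. Since $W\subseteq L^+$ in every round, each cell of
  $\Arr(W)$ is a disjoint union of cells of $\Arr(L^+)$, and its counts
  are obtained from the table in $u^{O(1)}$ time.
\end{proof}

\section{Conclusions}

The exponent $3/2$ enters the proof at a single place. By
Lemma~\ref{lem:walls}, adding $O(s)$ lines to $s$ given ones brings all
faces down to $O(s^{1/3})$ edges. Sampling turns edges into weight with
only an additive logarithmic loss, and the remaining steps lose
constant factors. It would be interesting to know whether added lines
of arbitrary directions, each serving many large faces at once, lead to
smaller weak cuttings and to a better approximation.

We have not treated the second problem of \cite{HZ23}, in which points
guard against convex sets. Its solution there goes through weak
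$\eps$-nets rather than weak cuttings. Whether the bound
$O(\eps^{-3/2})$ for those nets has a proof as short as that of
Theorem~\ref{thm:cutting} is another natural question.

\end{document}
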